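\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,hscale=0.75,vscale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\title{Injectivity of average-distance minimizing curves in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-intersections of the curves $\gm$ in $\R^d$, $d\ge2$, which minimize
\[ E(\gm)=\int_{\R^d} d(x,\Gamma_\gm)^p\,d\mu(x)+\la\,\mathrm{Length}(\gm), \]
where $\Gamma_\gm$ is the image of $\gm$. Lu and Slep\v{c}ev proved that minimizers are injective when $d=2$ and either $p\ge2$ or $\mu$ has bounded density. We show that for $p\geq 2$ they are injective in every dimension and for every measure, and that the same is true under a length constraint. For $1\le p<2$ we prove injectivity in every dimension provided that $\mu(B(x,\rho))\le A\rho^{3-p}$, or that $\mu$ has a density in $L^q$ with $q=(d-1)/(d+p-3)$. Both exponents are optimal: for each $d\ge 2$ and $1\le p<2$ we construct a measure which satisfies these conditions with all smaller exponents and has no injective minimizer. In particular this proves a conjecture of Lu and Slep\v{c}ev.
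\end{abstract}

\maketitle

\textbf{Classification.} 49Q20, 49K10, 49Q10.

\section{Introduction}

The problem of representing a measure by a one-dimensional object has been studied both in network design and in statistics. In network design it is the \emph{average-distance problem} of Buttazzo, Oudet and Stepanov \cite{BOS}, whose unknown is a compact connected set. Under suitable hypotheses the optimal sets are now known to be finite trees in every dimension \cite{PS,LS13,OKK,OB}.

In statistics the unknown is a parameterized curve, a regularized version of the \emph{principal curves} of Hastie and Stuetzle \cite{HS}. For $d\ge2$ and $p\ge1$ let $\M_p$ be the set of nonzero finite positive Borel measures on $\R^d$ with finite $p$-th moment. By a curve we mean a Lipschitz map $\gm$ from a compact interval to $\R^d$. We write $\Gamma_\gm$ for its image and $L(\gm)$ for its length, counted with multiplicity, and we set
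\[ F(\gm)=\int_{\R^d} d(x,\Gamma_\gm)^p\,d\mu(x). \]
The penalized form of the problem was analyzed by Lu and Slep\v{c}ev \cite{LS}.

\begin{problem}\label{pen}
Given $\mu\in\M_p$ and $\la>0$, minimize $E(\gm)=F(\gm)+\la L(\gm)$ over all curves.
\end{problem}

The constrained form goes back, for $p=2$, to K\'egl, Krzy\.zak, Linder and Zeger \cite{KKLZ}.

\begin{problem}\label{con}
Given $\mu\in\M_p$ and $\ell>0$, minimize $F(\gm)$ over all curves with $L(\gm)\le\ell$.
\end{problem}

A minimizer orders the data along a line, and this ordering is unambiguous only if the curve is injective. The arguments which rule out loops in optimal sets do not apply here, since a curve with a piece removed is no longer a curve. For compactly supported $\mu$ and $d=2$, Lu and Slep\v{c}ev \cite[Theorem 1.3]{LS} proved that minimizers of Problem \ref{pen} are injective if $p\ge2$ or if $\mu$ has bounded density. They conjectured that injectivity can fail whenever $1\le p<2$ \cite[Conjecture 1.4]{LS}. Delattre and Fischer \cite{DF} proved injectivity for Problem \ref{con} when $d=2$, $p=2$ and the minimum is positive. They also treated closed curves, which we do not consider. To our knowledge the conjecture has remained open, and so has injectivity in dimensions $d\ge3$, even for $p=2$.

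For $1\le p<2$ define
\[ q_*=\frac{d-1}{d+p-3}, \]
with $q_*=\infty$ if $d=2$ and $p=1$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge2$, $p\ge1$, $\la>0$ and $\mu\in\M_p$. Assume one of the following:
\begin{itemize}
\item[(i)] $p\ge2$;
\item[(ii)] $p<2$ and there is $A$ such that $\mu(B(x,\rho))\le A\rho^{3-p}$ for all $x\in\R^d$ and $\rho>0$;
\item[(iii)] $p<2$ and $\mu$ has a density in $L^{q_*}(\R^d)$.
\end{itemize}
Then every arc-length-parameterized minimizer of Problem \ref{pen} is injective.
\end{thm}

This contains the theorem of \cite{LS}. In the plane it weakens boundedness of the density to $L^{1/(p-1)}$ when $1<p<2$, and it admits singular measures. For $d\ge3$ a square integrable density suffices for every $p$. None of the three exponents $2$, $3-p$ and $q_*$ can be lowered:

\begin{thm}\label{counter}
Let $d\ge2$, $1\le p<2$ and $\la>0$. There is a compactly supported, absolutely continuous measure $\mu$ on $\R^d$ such that
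\begin{itemize}
\item[(a)] the density of $\mu$ belongs to $L^q(\R^d)$ for every $1\le q<q_*$;
\item[(b)] for every $0\le\sigma<3-p$ there is $A_\sigma$ such that $\mu(B(x,\rho))\le A_\sigma\rho^\sigma$ for all $x$ and $\rho$;
\item[(c)] Problem \ref{pen} has minimizers, and none of them is injective.
\end{itemize}
\end{thm}

The case $d=2$ proves the conjecture of Lu and Slep\v{c}ev. Our method also applies to the constrained problem.

\begin{thm}\label{mainc}
Let $d\ge2$, $p\ge2$, $\ell>0$ and $\mu\in\M_p$. Every arc-length-parameterized minimizer $\gm$ of Problem \ref{con} with $F(\gm)>0$ is injective.
\end{thm}

A minimizer $\gm$ of Problem \ref{pen} also solves Problem \ref{con} with $\ell=L(\gm)$. Theorem \ref{counter} therefore shows that $p\ge2$ is needed in Theorem \ref{mainc} as well.

We follow \cite{LS} in showing that two branches through a double point are tangent, and then that too little mass projects on them to pull them apart. In \cite{LS} the relevant mass is trapped between the two branches, which has no analogue for $d\ge3$. We use a second-order variation instead. One branch is translated by $h$ and by $-h$ in a fixed direction, and each point of mass chooses the better branch. In the sum of the two energies the smooth first-order terms cancel, while the freedom of choice yields a gain of order $h$. A related use of translations appears in \cite[Proposition 3.1]{DF}, where it shows that almost every point has a unique projection. The resulting estimate gives a differential inequality of Osgood type for the distance between the branches.

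The paper is organized as follows:
\begin{itemize}
\item Section \ref{prel} fixes the notation and collects elementary estimates.
\item Section \ref{inj} proves Theorems \ref{main} and \ref{mainc}.
\item Section \ref{ex} proves Theorem \ref{counter}.
\item Section \ref{curv} proves the curvature estimate used in Sections \ref{inj} and \ref{ex}. It relies only on Section \ref{prel}.
\end{itemize}

\section{Preliminaries}\label{prel}

Let $\gm:[0,L]\to\R^d$ be parameterized by arc length and let $\Gamma=\Gamma_\gm$. There is nothing to prove about injectivity if $L=0$, so we assume $L>0$. We call $\gm$ \emph{optimal} if it solves Problem \ref{pen}, or if $p\ge2$, $F(\gm)>0$ and $\gm$ solves Problem \ref{con}. For $x\in\R^d$ define
\begin{gather*}
r(x)=d(x,\Gamma),\qquad \tau(x)=\min\{t:|x-\gm(t)|=r(x)\},\\
y(x)=x-\gm(\tau(x)),\qquad g(x)=p\,|y(x)|^{p-2}y(x),
\end{gather*}
with $g(x)=0$ if $y(x)=0$. The function $\tau$ is lower semicontinuous, hence Borel. We define a finite measure $\nu$ on $[0,L]$ by
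\[ \nu(J)=\int_{\{\tau\in J\}}p\,r^{p-1}\,d\mu, \]
where $r^0\equiv1$. It bounds the force that $\mu$ exerts on the arc $\gm|_J$.

For Lipschitz $\vph:[0,L]\to\R^d$ let $\Lambda(\vph)=\int_0^L\gm'\cdot\vph'\,dt$. Since $|a|\le(1+|a|^2)/2$,
\begin{equation}\label{length}
L(\gm+\vph)\le L+\Lambda(\vph)+\frac12\int_0^L|\vph'|^2\,dt .
\end{equation}
To respect a length constraint we use, for $\vep\in\R$, the variations
\begin{equation}\label{var}
\gm_{\vph,\vep}=\Big(1+\frac{\vep^2}{2L}\int_0^L|\bar\vph'|^2\,dt\Big)^{-1}(\gm+\vep\bar\vph),
\qquad\text{where } \bar\vph=\vph-\frac{\Lambda(\vph)}{L}\,\gm .
\end{equation}
We have $\Lambda(\bar\vph)=0$, so \eqref{length} gives $L(\gm_{\vph,\vep})\le L$. Moreover $\gm_{\vph,\vep}=\gm+\vep\bar\vph+O(\vep^2)$ uniformly on $[0,L]$.

The hypotheses of Theorem \ref{main} are used only through the following condition on the mass near $\Gamma$:
\begin{equation}\label{T}\tag{T}
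p\ge2,\quad\text{or there is $A'$ such that }\ \mu(\{r\le\rho\})\le A'\rho^{2-p}\ \text{ for all }\rho>0 .
\end{equation}
If \eqref{T} holds and $p=1$, then $\mu(\Gamma)=0$. Hence under \eqref{T} we always have $\nu(J)=\int_{\{\tau\in J\}}|g|\,d\mu$.

\begin{lem}\label{tube}
Each of the hypotheses (i), (ii), (iii) of Theorem \ref{main} implies \eqref{T}.
\end{lem}
\begin{proof}
Let $p<2$. As $\mu$ is finite, it suffices to consider $\rho\le1$. The set $\{r\le\rho\}$ is covered by the balls $B(\gm(j\rho),3\rho)$, $0\le j\le L/\rho$, and there are at most $(L+1)/\rho$ of them. This settles (ii). It also shows that $\{r\le\rho\}$ has volume at most $C\rho^{d-1}$. Case (iii) then follows from H\"older's inequality, because $(d-1)(1-1/q_*)=2-p$.
\end{proof}

\begin{lem}\label{taylor}
Assume \eqref{T}. For $0<h\le\frac12$ there is a function $R_h\geq 0$ on $\R^d$ such that
\[ |y(x)-z|^p\le r(x)^p-g(x)\cdot z+R_h(x)\qquad\text{for all $x\in\R^d$ and }|z|\le h, \]
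and $\int R_h\,d\mu\le Ch^2\log(1/h)$, with $C$ independent of $h$. If $p\ge2$, then $\int R_h\,d\mu\le Ch^2$.
\end{lem}
\begin{proof}
Take $R_h=C_ph^2(r+h)^{p-2}$ with $C_p$ large. If $r\ge2h$, the norm of every point of the segment from $y$ to $y-z$ lies between $(r+h)/3$ and $r+h$, and the pointwise inequality follows from Taylor's formula. If $r<2h$, each of $|y-z|^p$, $r^p$ and $|g\cdot z|$ is at most a constant times $h^p$, which is comparable to $h^2(r+h)^{p-2}$.

If $p\ge2$, then $\int(r+h)^{p-2}d\mu\le\int(r+1)^{p-2}d\mu<\infty$. If $p<2$, then
\[ \int(r+h)^{p-2}d\mu\le h^{p-2}\mu(\{r\le h\})+\sum_{j\ge0:\ 2^jh<1}(2^jh)^{p-2}\mu(\{r\le2^{j+1}h\})+\mu(\R^d). \]
By \eqref{T} the terms on the right are uniformly bounded, and their number is $O(\log(1/h))$.
\end{proof}

\section{Injectivity}\label{inj}

In this section $\gm$ is optimal and satisfies \eqref{T}. We extend $\gm'$ by zero outside $[0,L]$. By Proposition \ref{reg} below, $\gm'$ has bounded variation on $\R$ and there is $\la_*>0$ such that
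\begin{equation}\label{bv}
\la_*|D\gm'|\le\nu .
\end{equation}
In particular $\gm'$ has one-sided limits $\gm'(t\pm)$ at every point. It has jumps of size one at $0$ and $L$. Hence if $t\in[0,L]$ and $\nu(\{t\})=0$, then $0<t<L$ and $\gm'(t-)=\gm'(t+)=\gm'(t)$.

The key estimate says that two arcs which stay close to each other carry little force.

\begin{lem}\label{key}
Let $0\le t_1<t_2\le L$. There are $C>0$ and $W_0\in(0,\frac12)$ with the following property. If $0<W\le W_0$, and $J_1\subset[0,t_1]$ and $J_2\subset[t_2,L]$ are nonempty compact sets such that the Hausdorff distance between $\gm(J_1)$ and $\gm(J_2)$ is at most $W$, then
\[ \nu(J_1\cup J_2)\le C\,W\log(1/W). \]
\end{lem}
\begin{proof}
Constants in this proof do not depend on $W$, $J_1$, $J_2$ or $x$. Let $J=J_1\cup J_2$ and $h=2dW$. Let $\chi$ equal $1$ on $[0,t_1]$ and $0$ on $[t_2,L]$, and be affine on $[t_1,t_2]$. Fix a coordinate vector $e_i$.

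For Problem \ref{pen} let $\gm_\pm=\gm\pm h\chi e_i$. By \eqref{length}, $L(\gm_+)+L(\gm_-)\le2L+h^2/(t_2-t_1)$. For Problem \ref{con} let $\gm_\pm=\gm_{\chi e_i,\pm h}$, as in \eqref{var}. In both cases minimality gives
\begin{equation}\label{lower}
F(\gm_+)+F(\gm_-)\ge2F(\gm)-Ch^2,
\end{equation}
and there is a constant $c$ (equal to zero for Problem \ref{pen}) such that, uniformly in $t$,
\begin{equation}\label{exp}
\gm_\pm(t)=\gm(t)\pm h\big(\chi(t)e_i-c\,\gm(t)\big)+O(h^2).
\end{equation}

For each $x$ we choose times $u_+$ and $u_-$ and set $z_\pm=\gm_\pm(u_\pm)-\gm(\tau(x))$. Then $d(x,\Gamma_{\gm_\pm})\le|y(x)-z_\pm|$.

If $\tau(x)\notin J$, we take $u_+=u_-=\tau(x)$. By \eqref{exp}, $z_++z_-=O(h^2)$.

If $\tau(x)\in J$, there are $u_1\in J_1$ and $u_2\in J_2$, one of which is $\tau(x)$, with $|\gm(u_1)-\gm(u_2)|\le W$. We take $(u_+,u_-)=(u_1,u_2)$ if $g(x)\cdot e_i\ge0$, and $(u_+,u_-)=(u_2,u_1)$ otherwise. By \eqref{exp} and $W\le h$,
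\[ z_++z_-=\big[\gm(u_1)+\gm(u_2)-2\gm(\tau(x))\big]+h\big(\chi(u_+)-\chi(u_-)\big)e_i+O(h^2). \]
The bracket has norm at most $W$, while $\chi(u_1)=1$ and $\chi(u_2)=0$. Therefore
\[ g\cdot(z_++z_-)\ge h\,|g\cdot e_i|-W|g|-Ch^2|g| . \]

In both cases $|z_\pm|\le Kh$ for some constant $K\geq1$. We choose $W_0$ so small that $Kh\le\frac12$. By Lemma \ref{taylor}, for every $x$,
\[ d(x,\Gamma_{\gm_+})^p+d(x,\Gamma_{\gm_-})^p\le2r^p-\mathbf 1_{\{\tau\in J\}}\big(h|g\cdot e_i|-W|g|\big)+Ch^2|g|+2R_{Kh}. \]
We integrate this and use \eqref{lower} to obtain
\[ \int_{\{\tau\in J\}}\big(h|g\cdot e_i|-W|g|\big)\,d\mu\le Ch^2\log(1/h). \]
Summing over $i=1,\dots,d$ and using $\sum_i|g\cdot e_i|\ge|g|$ gives $(h-dW)\,\nu(J)\le Ch^2\log(1/h)$. Since $h=2dW$, the claim follows.
\end{proof}

The next lemma is a form of \cite[Lemma 3.1]{LS}, from which we take the idea of reversing a loop.

\begin{lem}\label{tangent}
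If $t_1<t_2$ and $\gm(t_1)=\gm(t_2)$, then $0<t_1<t_2<L$, the curve is differentiable at $t_1$ and $t_2$, and $\gm'(t_1)=-\gm'(t_2)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{key} with $J_1=\{t_1\}$ and $J_2=\{t_2\}$, and let $W\to0$. We get $\nu(\{t_1,t_2\})=0$, and the first two claims follow from \eqref{bv}.

Let $\hat\gm(t)=\gm(t_1+t_2-t)$ on $[t_1,t_2]$ and $\hat\gm=\gm$ elsewhere. This curve has the same image and length as $\gm$, so it is optimal and satisfies \eqref{T}. Since $\hat\gm(t_1)=\hat\gm(t_2)$, it is differentiable at $t_1$ by what we have just proved. Its left and right derivatives there are $\gm'(t_1)$ and $-\gm'(t_2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainc}]
In both theorems $\gm$ is optimal, and \eqref{T} holds by Lemma \ref{tube}. Suppose that $\gm$ is not injective. By compactness there is a pair $t_1<t_2$ with $\gm(t_1)=\gm(t_2)$ for which $t_2-t_1$ is maximal. By Lemma \ref{tangent} both times are interior, so for small $s_0>0$ we can define on $[0,s_0]$
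\[ w(s)=\gm(t_1-s)-\gm(t_2+s),\qquad W(s)=\max_{[0,s]}|w| . \]
We have $W(0)=0$, and $W(s)>0$ for $s>0$ by maximality of $t_2-t_1$. The function $W$ is Lipschitz and $W'\le|w'|$ almost everywhere. We take $s_0$ so small that $W(s_0)\le W_0$.

Since $\gm'(t_1)+\gm'(t_2)=0$, for almost every $s$
\[ w'(s)=\big(\gm'(t_1)-\gm'(t_1-s)\big)+\big(\gm'(t_2)-\gm'(t_2+s)\big). \]
Let $J_1=[t_1-s,t_1]$ and $J_2=[t_2,t_2+s]$. The Hausdorff distance between $\gm(J_1)$ and $\gm(J_2)$ is at most $W(s)$. Hence \eqref{bv} and Lemma \ref{key} give
\[ W'(s)\le\frac{1}{\la_*}\,\nu(J_1\cup J_2)\le C\,W(s)\log\frac1{W(s)}\qquad\text{for a.e. }s\in(0,s_0). \]
Thus the derivative of $\log\log(1/W)$ is at least $-C$, and
\[ \log\log\frac1{W(s)}\le\log\log\frac1{W(s_0)}+Cs_0\qquad\text{for }0<s<s_0. \]
This is impossible, because $W(s)\to0$ as $s\to0$.
\end{proof}

\section{Noninjective minimizers}\label{ex}

In this section we prove Theorem \ref{counter}. The measure has two parts. A heavy frame forces every minimizer to run along a narrow corridor and come back. A sequence of light tubes inside the corridor then draws the two branches together, one scale at a time.

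Multiplying $\mu$ by $\la$ reduces the theorem to the case $\la=1$. We write points as $(s,v)\in\R\times\R^{d-1}$ and fix a unit vector $e\in\R^{d-1}$. The construction depends on an integer $n$, which is taken large enough in terms of $d$ and $p$. Constants $C$ are independent of $n$ and of the index $k$.

\emph{The tubes.} For $k\ge n$ let
\[ h_k=2^{-k},\qquad \rho_k=k^{-7}h_k,\qquad m_k=k^7h_k^{2-p},\qquad I_k=\Big[\frac1{k+1},\frac1k\Big], \]
and let $I_k'$ be the closed middle third of $I_k$. Let $\mu_k$ be the measure which spreads mass $m_k$ uniformly on each of the four tubes
\[ (\pm I_k')\times\{v:|v\pm h_ke|\le\rho_k\}, \]
where the two signs are independent. Since $p<2$, the series $\sum m_k$ converges. Since $p\geq1$, we have $m_k\rho_k^p\le h_k^2$. On $\supp\mu_k$ we have $|v|\le\frac32h_k$.

\emph{The frame.} Let $\delta=h_n^2$ and
\[ Z=\{(-2,j\delta e):j\in\mathbb Z,\ |j|\delta\le8\}\cup\{(2,0)\}. \]
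Let $M=25\,\delta^{-p}$, and choose $\eta\in(0,\delta]$ with $(\#Z)M\eta^p\le\delta$. Let $\mu_*$ spread mass $M$ uniformly on each ball $B(z,\eta)$, $z\in Z$. Finally let
\[ \mu=\mu_*+\sum_{k\ge n}\mu_k . \]
This measure is finite and compactly supported, so Problem \ref{pen} has a minimizer \cite[Lemma 2.2]{LS}.

\emph{A comparison profile.} Let $u$ be the even continuous function on $[-2,2]$ such that $u(0)=u(2)=0$, $u=h_k$ on $I_k'$ for all $k\ge n$, and $u$ is affine on each remaining interval of $(0,2]$. Let $c_k=\max I_k'$. The gap between $I_{j+1}'$ and $I_j'$ has length at least $|I_j|/3\ge1/(6j^2)$. Hence $u$ is Lipschitz and
\begin{equation}\label{dir}
\int_{-c_k}^{c_k}|u'|^2\le Ck^2h_k^2\quad(k\ge n),\qquad\qquad\int_{-2}^2|u'|^2\le Cn^2\delta .
\end{equation}
If the image of a curve $\tilde\gm$ contains the graphs of $ue$ and $-ue$ over $[-c_k,c_k]$, then
\begin{equation}\label{served}
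F_k(\tilde\gm):=\sum_{j\ge k}\int d(x,\Gamma_{\tilde\gm})^p\,d\mu_j\le4\sum_{j\ge k}m_j\rho_j^p\le Ch_k^2 .
\end{equation}
We also recall that the graph of a Lipschitz function $\alpha$ over an interval $I$ has length between $|I|$ and $|I|+\frac12\int_I|\alpha'|^2$.

From now on $\gm(t)=(s(t),v(t))$, $t\in[0,L]$, is any arc-length-parameterized minimizer, and $\Gamma$ is its image.

\begin{lem}\label{frame}
If $n$ is large, every point of $\supp\mu_*$ is within $3\delta$ of $\Gamma$. Furthermore the set $\{t:|s(t)|\le1\}$ consists of two disjoint intervals, on which $\gm$ traces the graphs of two $1$-Lipschitz functions $\alpha,\beta:[-1,1]\to\R^{d-1}$ with $|\alpha|,|\beta|\le n^2h_n$.
\end{lem}
\begin{proof}
Consider the curve which goes straight from $(-2,-8e)$ to $(-2,0)$, follows the graph of $ue$ to $(2,0)$, returns along the graph of $-ue$, and goes straight on to $(-2,8e)$. It passes through all of $Z$. Comparing with it and using \eqref{dir} and \eqref{served}, we get
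\begin{equation}\label{upper}
L\le E(\gm)\le24+Cn^2\delta\le25 .
\end{equation}
For $z\in Z$ this gives $M(d(z,\Gamma)-\eta)_+^p\le25$, so $d(z,\Gamma)\le2\delta$. The first claim follows.

Let $t_-$, $t_+$ and $t_0$ be times at which $\gm$ is within $2\delta$ of $(-2,-8e)$, $(-2,8e)$ and $(2,0)$ respectively. The time $t_0$ lies between $t_-$ and $t_+$, since otherwise $L\ge16+\sqrt{80}-8\delta>24.9$, contrary to \eqref{upper}. Hence the component of $\{t:s(t)>-2+2\delta\}$ containing $t_0$ is an interval $(a,b)$ with $s(a)=s(b)=-2+2\delta$. Let $S=[0,a]\cup[b,L]$.

Every point of $Z$ other than $(2,0)$ is within $2\delta$ of $\gm(S)$. The function $v\cdot e$ therefore maps $[0,a]$ and $[b,L]$ onto two intervals whose $3\delta$-neighborhoods cover $[-8,8]$. Together with $s(t_0)\geq 2-2\delta$, this gives
\begin{equation}\label{three}
\int_S|v'|\ge16-12\delta,\qquad\int_a^{t_0}|s'|\ge4-4\delta,\qquad\int_{t_0}^b|s'|\ge4-4\delta .
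\end{equation}
The same lower bounds hold for $|S|$, $t_0-a$ and $b-t_0$, and these three numbers add up to $L$. By \eqref{upper},
\begin{equation}\label{three2}
|S|\le16+Cn^2\delta,\qquad t_0-a\le4+Cn^2\delta,\qquad b-t_0\le4+Cn^2\delta .
\end{equation}
For any measurable set $J$ of times, $(\int_J|s'|)^2+(\int_J|v'|)^2\le|J|^2$. Applying this to $S$, $[a,t_0]$ and $[t_0,b]$, we deduce from \eqref{three} and \eqref{three2} that
\[ \int_S|s'|\le Cnh_n,\qquad\int_a^b|v'|\le Cnh_n . \]
As $|v(t_0)|\le2\delta$, for large $n$ we have $s<-\frac32$ on $S$ and $|v|\le n^2h_n$ on $[a,b]$.

It remains to show that each of the arcs $\gm|_{[a,t_0]}$ and $\gm|_{[t_0,b]}$ crosses the slab $\{|s|\le1\}$ once, as a $1$-Lipschitz graph. We treat the first; the second is symmetric. Since $|s'|\le1$, \eqref{three2} gives
\[ s(t)=-2+(t-a)+O(n^2\delta)\qquad\text{on }[a,t_0]. \]
Let $J=[a+\frac34,a+\frac{13}4]$. Then $|s|<\frac32$ on $J$, $|s|>1$ on $[a,t_0]\setminus J$, and the mean of $s'$ over $J$ is $1-O(n^2\delta)$. By the first claim of the lemma, no point of $\supp\mu_*$ has a nearest point in $\gm(J)$. On $\supp\mu_k$ we have $r\le(n^2+2)h_n\le1$. So Proposition \ref{reg} yields
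\[ |D\gm'|(J)\le\nu(J)\le4p\sum_{k\ge n}m_k , \]
which tends to zero as $n\to\infty$. For large $n$ it follows that $s'\ge1/\sqrt2$, and so $|v'|\le s'$, almost everywhere on $J$.
\end{proof}

\begin{lem}\label{pinch}
If $n$ is large, then for every $k\ge n$
\begin{equation}\label{Pk}
|\alpha|,\,|\beta|\le k^2h_k\qquad\text{on }[-1/k,1/k].
\end{equation}
\end{lem}
\begin{proof}
We take $n$ so large that $(j^2+2)h_j<|I_j|/3$ for all $j\ge n$. The case $k=n$ is contained in Lemma \ref{frame}. We assume \eqref{Pk} for the indices $n,\dots,k$ and prove it for $k+1$.

\emph{Step 1: localization.} If $n\le j<k$, every point of $\supp\mu_j$ is within $(j^2+2)h_j$ of $\Gamma$, and at distance at least $|I_j|/3$ from the slab $\{|s|\le1/k\}$. So its nearest points on $\Gamma$ lie outside this slab. The same holds for the points of $\supp\mu_*$. Let $\tilde\gm$ be any curve obtained from $\gm$ by changing $\alpha$ and $\beta$ on $(-1/k,1/k)$. The contributions of $\mu_*$ and of $\mu_j$, $j<k$, to the energy do not increase under this change. Therefore
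\begin{equation}\label{local}
F_k(\gm)+L(\gm)\le F_k(\tilde\gm)+L(\tilde\gm).
\end{equation}

Now replace $\alpha$ by $ue$ and $\beta$ by $-ue$ on $[-c_k,c_k]$, and interpolate affinely on the two remaining parts of $[-1/k,1/k]$, each of which has length $|I_k|/3$. By \eqref{dir} and \eqref{Pk} the length increases by at most
\[ Ck^2h_k^2+C\,\frac{(k^2h_k)^2}{|I_k|}\le Ck^6h_k^2 . \]
Hence \eqref{served} and \eqref{local} give
\begin{equation}\label{cheap}
F_k(\gm)\le Ck^6h_k^2 .
\end{equation}

\emph{Step 2: both branches come close to the axis.} We claim that each of $|\alpha|$ and $|\beta|$ takes a value at most $2h_k$ on each of $I_k$ and $-I_k$. The four cases are alike, so suppose that $|\beta|>2h_k$ on $I_k$. For $s\in I_k'$ and $|w|\le\rho_k$ consider the two points $x_\pm=(s,w\pm h_ke)$.

A point of $\Gamma$ which is not on the graph of $\alpha$ either has its first coordinate outside $I_k$, or has $|v|>2h_k$. In both cases its distance from $x_\pm$ is at least $h_k/2$. Since $|x_+-x_-|=2h_k$, one of $x_\pm$ is at distance at least $h_k$ from $(s,\alpha(s))$. As $\alpha$ is $1$-Lipschitz, that point is at distance at least $h_k/\sqrt2$ from the graph of $\alpha$. Thus $r(x_+)^p+r(x_-)^p\ge(h_k/2)^p$. Averaging over $s$ and $w$ gives
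\[ F_k(\gm)\ge m_k(h_k/2)^p\ge\tfrac14k^7h_k^2 . \]
This contradicts \eqref{cheap} if $n$ is large.

\emph{Step 3: they stay close in between.} We use a local version of the convex hull argument in \cite[Lemma 2.2]{LS}. By Step 2 there are $s_-\in-I_k$ and $s_+\in I_k$ with $|\alpha(s_\pm)|\le2h_k$. Let $\Pi$ be the nearest-point projection of $\R^{d-1}$ onto $\{|v|\le2h_k\}$, and replace $\alpha$ by $\Pi\circ\alpha$ on $[s_-,s_+]$. The map $(s,v)\mapsto(s,\Pi v)$ is $1$-Lipschitz and fixes $\supp\mu_j$ pointwise for all $j\ge k$. So $F_k$ does not increase.

We have $|(\Pi\circ\alpha)'|\le|\alpha'|$ almost everywhere, with strict inequality where $|\alpha|>2h_k$ and $\alpha'\ne0$. If $|\alpha|>2h_k$ somewhere in $[s_-,s_+]$, the latter set has positive measure. The length then strictly decreases, which contradicts \eqref{local}. Hence
\[ |\alpha|\le2h_k\le(k+1)^2h_{k+1}\qquad\text{on }[s_-,s_+]\supset\Big[-\frac1{k+1},\frac1{k+1}\Big]. \]
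The same argument applies to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $n$ for which Lemmas \ref{frame} and \ref{pinch} hold. Letting $k\to\infty$ in \eqref{Pk} gives $\alpha(0)=\beta(0)=0$. So every minimizer passes through the origin at two different times, which proves (c).

The measure $\mu_*$ has bounded density and compact support, so it satisfies (a) and (b). The supports of the $\mu_k$ are disjoint. With $N=7d+2$, the density of $\mu_k$ is at most
\[ f_k=\frac{Cm_k}{|I_k|\,\rho_k^{d-1}}\le Ck^Nh_k^{3-p-d}, \]
and its support has volume at most $Ch_k^{d-1}$. The $q$-th power of the density of $\sum_k\mu_k$ therefore has integral at most
\[ C_q\sum_{k\geq n}k^{Nq}\,h_k^{\,d-1-q(d+p-3)} . \]
This is finite for $q<q_*$, which proves (a).

Since $\mu$ is finite, it suffices to prove (b) for $1\le\sigma<3-p$. Then $0\le\sigma-1\le d-1$, so
\[ \mu_k(B(x,\rho))\le Cf_k\,\rho\,\min(\rho,h_k)^{d-1}\le Cf_k\,\rho^\sigma h_k^{d-\sigma}\le Ck^Nh_k^{3-p-\sigma}\rho^\sigma . \]
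Summing over $k$ proves (b).
\end{proof}

\section{Curvature of minimizers}\label{curv}

It remains to prove the estimate on the curvature. Estimates of this type are due to Lu and Slep\v{c}ev \cite[Section 4]{LS} for Problem \ref{pen}, and to Delattre and Fischer \cite[Theorem 3.1]{DF} for Problem \ref{con} with $p=2$. We need a version in terms of $\nu$, which lives on the parameter interval and includes the endpoints, so we give the proof.

For the constrained problem one has to know that the Lagrange multiplier does not vanish. For $p=2$ this is \cite[Lemma 3.2]{DF}, and the analogous question for connected sets is treated in \cite{OKK,OB}. The device of shrinking the curve and spending the saved length on short spurs comes from \cite{DF}.

\begin{lem}\label{mult}
Let $p\ge2$ and let $\gm$ solve Problem \ref{con}, with $F(\gm)>0$ and $L>0$. Then
\[ \kappa:=\frac1L\int g(x)\cdot\gm(\tau(x))\,d\mu(x)\ne0 . \]
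\end{lem}
\begin{proof}
Suppose that $\kappa=0$. For small $\vep>0$ let $y_\vep=y+\vep\gm(\tau)=x-(1-\vep)\gm(\tau)$. By Lemma \ref{taylor},
\begin{equation}\label{shrink}
\int|y_\vep|^p\,d\mu\le F(\gm)+C\vep^2 .
\end{equation}
Choose $\delta>0$ such that $K=\{\delta\le r\le1/\delta\}$ has positive measure. Let $b=L/(4d)$ and $c=b\delta/(2\sqrt d)$. For $t\in[0,L]$ define
\[ G_{t,\vep}=\big\{x\in K:\ |t-\tau(x)|\le\vep^{2/3},\ \ |y(x)\cdot(\gm(t)-\gm(\tau(x)))|\le c\vep\big\}. \]

We form a competitor from $(1-\vep)\gm$ by inserting at time $t$ the $2d$ segments of length $b\vep$ in the directions $\pm e_1,\dots,\pm e_d$, each traversed out and back. Its length is $L$. Given $x\in G_{t,\vep}$, choose one of these directions $e$ with $y\cdot e\ge\delta/\sqrt d$. The displacement from the tip of that segment to $x$ is $y_\vep-z$, where
\[ z=(1-\vep)\big(\gm(t)-\gm(\tau)\big)+b\vep e . \]
We have $|z|=O(\vep^{2/3})$ and $y\cdot z\ge c\vep$. For small $\vep$, uniformly in $t$ and $x$, it follows that
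\[ |y_\vep-z|^2=|y_\vep|^2-2y\cdot z+O(\vep^{4/3})\le|y_\vep|^2-c\vep . \]
Since $p\ge2$ and $|y_\vep|\ge\delta/2$, we get $|y_\vep-z|^p\le|y_\vep|^p-(\delta/2)^{p-2}c\vep$. Every other point $x$ is within $|y_\vep(x)|$ of the competitor. Minimality and \eqref{shrink} now give
\begin{equation}\label{few}
\mu(G_{t,\vep})\le C\vep\qquad\text{for all $t\in[0,L]$ and all small }\vep .
\end{equation}

For small $\vep$, the set $G_{t,\vep}$ contains every $x\in K$ with $|\tau(x)-t|\le c\delta\vep$. By \eqref{few}, the image of $\mu|_K$ under $\tau$ is absolutely continuous. Hence for $\mu$-almost every $x\in K$ the time $\tau(x)$ lies in $(0,L)$ and $\gm$ is differentiable there. For such $x$ we have $y\cdot\gm'(\tau)=0$, because $\gm(\tau)$ is a nearest point. So $y\cdot(\gm(t)-\gm(\tau))=o(|t-\tau|)$, and consequently
\[ \frac1\vep\,\big|\{t:x\in G_{t,\vep}\}\big|\to\infty\qquad\text{as }\vep\to0 . \]
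By Fubini's theorem and Fatou's lemma, $\vep^{-1}\int_0^L\mu(G_{t,\vep})\,dt\to\infty$. This contradicts \eqref{few}.
\end{proof}

\begin{prop}\label{reg}
Let $\gm$ be optimal, and extend $\gm'$ by zero outside $[0,L]$. Then $\gm'\in BV(\R;\R^d)$ and there is $\la_*>0$ such that $\la_*|D\gm'|\le\nu$ as measures on $\R$. For Problem \ref{pen} one can take $\la_*=\la$.
\end{prop}
\begin{proof}
By the dual characterization of the total variation, it suffices to show that
\begin{equation}\label{dual}
\la_*|\Lambda(\vph)|\le\int|\vph|\,d\nu\qquad\text{for all }\vph\in C_c^\infty(\R;\R^d).
\end{equation}

Consider Problem \ref{pen}. For $\vep>0$ we have $d(x,\Gamma_{\gm+\vep\vph})\le r(x)+\vep|\vph(\tau(x))|$. By \eqref{length} and dominated convergence,
\[ 0\le\limsup_{\vep\to0^+}\frac{E(\gm+\vep\vph)-E(\gm)}{\vep}\le\int|\vph|\,d\nu+\la\Lambda(\vph). \]
Applying this to $\vph$ and $-\vph$ gives \eqref{dual} with $\la_*=\la$.

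Consider Problem \ref{con}, where $p\ge2$. The curves \eqref{var} are admissible, so Lemma \ref{taylor} gives
\[ F(\gm)\le F(\gm_{\vph,\vep})\le F(\gm)-\vep\int g\cdot\bar\vph(\tau)\,d\mu+O(\vep^2) \]
for small $\vep$ of either sign. The last integral must therefore vanish, that is,
\[ \int g\cdot\vph(\tau)\,d\mu=\kappa\,\Lambda(\vph). \]
This gives \eqref{dual} with $\la_*=|\kappa|$, which is positive by Lemma \ref{mult}.
\end{proof}

\end{document}
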